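\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\title{Optimal Time-Space Tradeoff for Dictionaries\\ under General Difference Encodings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A difference encoding stores a set $S\subseteq[U]$ by listing its keys in some order and describing each key relative to the previous one. Blelloch, Hu, Kuszmaul, Liang and Zhou recently showed that if the order is the sorted order and the difference is integer subtraction, then a dictionary can nearly match the size of the encoding and still take $O(1)$ time.

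We study this question for an \emph{arbitrary} notion of difference and the \emph{best} order. Let $\gap_\ell(S)$ be the size of the best encoding of $S$ under a difference code $\ell$, and let $\beta$ be the separation modulus of the metric that $\ell$ induces. If $\beta=O(1)$, we construct a dynamic cell-probe dictionary that uses
\[(1+\eps)\gap_\ell(S)+O(\log U)\]
bits and $\poly(1/\eps)$ probes per operation. This covers gaps in any constant dimension, front coding, and overlapping $k$-mers. In particular, we obtain a static word RAM dictionary for $k$-mers that has constant worst-case query time and is within a factor $1+\eps$ of the size of the underlying strings, apart from lookup tables.

For larger $\beta$, we show that $\Theta(1+\log\beta/\log s)$ probes is the optimal query time, in the worst case over codes, at $s\ge\log^2\beta$ times the size of the encoding. The lower bound applies to a code as simple as listing the bits in which two keys differ.
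\end{abstract}

\section{Introduction}

A \emph{dictionary} stores a set $S$ of $n$ keys from a universe $X$ of size $U$ and answers membership queries. Hash tables do this in $O(1)$ time with $O(n\log U)$ bits \cite{FKS}. Many data sets are much smaller than this when compressed, because each key resembles some other key. For integers, the usual measure is the gap entropy $\gap(S)\approx\sum_i\log(x_{i+1}-x_i)$ of the sorted keys \cite{BB,GHSV}. Blelloch, Hu, Kuszmaul, Liang and Zhou \cite{BHKLZ} gave a dynamic dictionary with $(1+O(\eps))\gap(S)+O(n\log(\gap(S)/n)+U^\delta)$ bits and time $O(\log\eps^{-1}/\log\log\eps^{-1})$, and proved this tradeoff optimal.

Subtraction captures only one kind of resemblance. Grid points are close coordinate by coordinate. Rows of a bitmap differ in a few positions \cite{BK}. Consecutive length-$k$ substrings (\emph{$k$-mers}) of a genome overlap in $k-1$ characters, so each costs two bits to describe, although as integers they look unrelated \cite{CHM}. The following definition covers all of these cases. Throughout, $w=\log U$.

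\begin{definition}
A \emph{difference code} assigns a length $\ell(x,y)\in[1,2w]$ to each ordered pair of distinct keys, such that $\sum_{y\ne x}2^{-\ell(x,y)}\le1$ and $\sum_{y\ne x}2^{-\ell(y,x)}\le1$ for every $x$. The \emph{$\ell$-gap entropy} of $S$ is
\[\gap_\ell(S)=w+\min_{\text{orderings }x_1,\dots,x_n\text{ of }S}\ \sum_{i<n}\ell(x_i,x_{i+1}).\]
\end{definition}

The two Kraft inequalities say that either key of a pair can be described from the other in $\ell(x,y)$ bits. For which codes can a constant-time dictionary be as small as $\gap_\ell(S)$? The method of \cite{BHKLZ} cuts the \emph{universe} into intervals of the order used by the encoding. In general that order depends on $S$, and there are no such intervals.

\paragraph{This Paper: Hash tables for general difference codes.}
We relate the question to a standard parameter of metric spaces. Let $d$ be the shortest-path metric on $X$ with edge lengths $\min\{\ell(x,y),\ell(y,x)\}$.

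\begin{definition}
A code is \emph{$\beta$-roundable} ($\beta\ge1$) if for every $r\ge1$ there is a random map $c_r:X\to X$ with $d(x,c_r(x))\le r$ and $\Pr[c_r(x)\ne c_r(y)]\le\beta\, d(x,y)/r$ for all $x,y$.
\end{definition}

Up to a constant factor, the least such $\beta$ is the separation modulus of $d$, studied in the theory of random low-diameter partitions \cite{Bar,LN}. Every code is $2w$-roundable: use the identity map for $r<2w$ and a constant map otherwise.

\begin{theorem}\label{thm:main}
Let $\ell$ be an $O(1)$-roundable code and let $(\log w)^{-1/4}\le\eps\le1/8$. In the cell-probe model with $\Theta(w)$-bit cells, there is a dynamic dictionary that uses
\[(1+\eps)\gap_\ell(S)+O(w)\]
bits. Queries take $\poly(1/\eps)$ probes in the worst case. Insertions and deletions take $O(1/\eps)$ expected amortized probes.
\end{theorem}

The cell-probe model is the natural one for a theorem about all codes, since $\ell$ need not be efficiently computable. For $k$-mers we also give a word RAM implementation. A \emph{spectrum-preserving string set} for a set $S$ of $k$-mers is a collection of strings of length at least $k$ in which each element of $S$ occurs exactly once and no other $k$-mer occurs. This is a standard compressed form of $k$-mer sets \cite{CHM}.

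\begin{corollary}\label{cor:kmer}
Fix $\eps,\delta>0$ and let $\sigma$ be a power of two. Let $S\subseteq[\sigma]^k$ have a spectrum-preserving string set with $L$ characters in total. In the word RAM with word size $\Theta(k\log\sigma)$, there is a static dictionary for $S$ with $O(1)$ worst-case query time that uses $(1+\eps)L\log\sigma+O(\sigma^{\delta k})$ bits.
\end{corollary}

The last term is for lookup tables, and is negligible when $k=O(\log_\sigma L)$ and $\delta$ is small. For the $k$-mers of a long DNA string with no repeated $k$-mer, the bound is $2+O(\eps)$ bits per key. To our knowledge, constant worst-case time was not known even with $O(L\log\sigma)$ bits.

\begin{corollary}\label{cor:points}
Fix $\eps>0$ and a dimension $q$. For $S\subseteq[u]^q$, let $L$ be the minimum over orderings of $\sum_{i<n}\sum_{j\le q}\log(1+|x_{i+1,j}-x_{i,j}|)$. There is a dynamic dictionary with $(1+\eps)L+O(n\log(2+L/n)+\log u)$ bits, $O(1)$ probes per query, and $O(1)$ expected amortized probes per update.
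\end{corollary}

When $\beta$ is large, we still obtain a tradeoff.

\begin{theorem}\label{thm:general}
For every $\beta$-roundable code and every integer $t\ge1$, there are static dictionaries with
\begin{enumerate}
\item[(a)] $O(t\beta^{1/t}\gap_\ell(S)+n\log w)$ bits and $O(t)$ probes per query;
\item[(b)] $O(t\cdot\gap_\ell(S))$ bits and $O(tw^{1/t})$ probes per query.
\end{enumerate}
\end{theorem}

The dependence on $\beta$ is necessary. Let the \emph{Hamming code} on $\{0,1\}^w$ charge $\log(2w)$ bits per differing position, capped at $2w$.

\begin{theorem}\label{thm:lb}
Consider static dictionaries that always answer correctly, use at most $s\cdot\gap_\ell(S)$ bits for some $s\ge2$, and make at most $t$ expected probes on every query.
\begin{enumerate}
\item[(a)] For each $4\le\beta\le w/\log w$, some $\beta$-roundable code requires $t=\Omega(\log\beta/\log(s\log\beta))$.
\item[(b)] The Hamming code requires $t=\Omega(\log w/\log(s\log w))$.
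\end{enumerate}
\end{theorem}

In these hard codes every step costs at least $\log w$, so the term $n\log w$ in Theorem~\ref{thm:general}(a) is absorbed. Taking $t=\lceil2\log\beta/\log s\rceil$ there shows that their optimal query time with $O(s\cdot\gap_\ell(S))$ bits is
\[\Theta(1+\log\beta/\log s)\qquad\text{for all }s\ge\log^2\beta,\]
where $\beta=2w$ for the Hamming code. In particular, a Hamming-encoded set cannot be hashed in constant time without a $(\log U)^{\Omega(1)}$ blow-up in space.

The tradeoff is tight in the worst case over $\beta$-roundable codes; we do not claim that each code with large $\beta$ is hard. For integer gaps, \cite{BHKLZ} has a much better dependence on $\eps$ than Theorem~\ref{thm:main} and supports updates in the word RAM. We do not bound construction time, but our static constructions work with any given ordering in place of the optimal one.

\paragraph{Paper outline.}
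Section~\ref{sec:warm} builds a dictionary with $O(\beta\cdot\gap_\ell(S))$ bits and sets up the objects used later. Section~\ref{sec:main} brings the leading constant down to $1+\eps$. Section~\ref{sec:general} treats large $\beta$, Section~\ref{sec:kmer} treats $k$-mers, and Section~\ref{sec:lb} proves the lower bound.

\section{Related Works}

Gap-encoded dictionaries were developed in \cite{BB,GHSV,BHKLZ}. From \cite{BHKLZ} we take the plan of locating a key with hints that need only be correct for members, and then verifying it against the encoding. Their random shift of the keys is the one-dimensional case of a rounding.

For $k$-mers, the succinct de Bruijn graph \cite{BOSS} and FM-indexes of spectrum-preserving string sets answer membership in $O(k)$ time; see the survey \cite{CHM}. Compressed suffix arrays \cite{GV} take $O(L\log\sigma)$ bits and have an additive $\log^{\Omega(1)}L$ term in the search time. Minimizer-based dictionaries such as SSHash \cite{Pib} are fast in practice, but their space depends on how often minimizers repeat. Finimizers \cite{ABP} adapt the minimizer length to that frequency, which is similar in spirit to our scales. Kempa and Kociumaka \cite{KKisa} recently obtained constant-time inverse suffix array queries in compact space; such a query is given a text position rather than a string. Our rounding for $k$-mers combines minimizers \cite{RHHMY} with a treatment of periodicity modeled on synchronizing sets \cite{KKsync}.

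We use several other known ideas. Our landmarks form a density net \cite{CDG}. We invert permutations by Hellman's cycle method \cite{Hel,MRRR}, which was applied to substring search in \cite{CK}. The pointers of Section~\ref{sec:general} follow those of compressed suffix arrays and ball inheritance \cite{GV,Rao,CLP}.

Our lower bound has the same form as the bound of Gr{\o}nlund and Larsen \cite{GL} for ball inheritance, which was recently transferred to suffix arrays \cite{KKlb}. Those queries return a full word, while ours return one bit. The proof adapts the round-by-round cell sampling that Panigrahy, Talwar and Wieder \cite{PTW} used to relate near-neighbor search to expansion. Their queries are drawn after the memory is written. Our hard queries are the stored keys themselves, so the memory can steer them, and the argument has to account for this.

\section{Preliminaries}

Logarithms are binary, and $w$ is sufficiently large. We fix an optimal ordering $x_1,\dots,x_n$ and write $\Lambda=\gap_\ell(S)$. A \emph{step} is a pair $(x_i,x_{i+1})$. The \emph{length} of a consecutive stretch of keys is the sum of $\ell$ over its steps. We write $B(x,r)$ for the closed ball of $d$. For distinct keys, $1\le d\le\ell\le2w$.

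\subsection{Describing Keys}

\begin{fact}\label{fact:code}
We have $|B(x,r)|\le2^{2r+1}$. Hence, given $x$, a key $y$ has a self-delimiting description of $O(1+d(x,y))$ bits, called its \emph{offset} from $x$. Given its number of steps and its first (or last) key, a stretch of length $a$ has a prefix-free description of $\lceil a\rceil$ bits.
\end{fact}

\begin{proof}
By the Kraft inequalities, the sum of $2^{-\text{length}}$ over all $j$-edge paths from $x$ in the graph defining $d$ is at most $2^j$. So at most $2^{j+r}$ of them have length at most $r$, and this requires $j\le r$. Summing over $j$ gives the first claim. For sequences that use only forward (or only backward) steps, the same sum is at most $1$, which gives the last claim.
\end{proof}

\subsection{Roundings}\label{sec:round}

We use the maps $c_r$ for $O(\log w)$ radii, all powers of two and at most $\poly(w)$, and draw them independently. Our query bounds hold for every outcome, so it suffices to bound the \emph{expected} space and then fix a good outcome. To record the outcome, note that $\beta d(x,y)/r\ge1/\poly(w)$ for $x\ne y$. By a Chernoff bound and a union bound over pairs, $c_r$ can be replaced by a uniform choice from a fixed list of $\poly(w)$ maps, at the price of doubling $\beta$. The choices then fit in an $O(\log^2w)$-bit header.

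\paragraph{Examples.}
On $[u]^q$, let $\ell(x,y)=\sum_j(\log(1+a_j)+2\log\log(2+a_j)+C)$, where $a_j=|x_j-y_j|$. This is a code for a large constant $C$. The function $\rho=\log(1+\|x-y\|_\infty)$ is a metric with $\rho\le d\le O(\rho)$. Round to a randomly shifted grid of side $2^{\lfloor\gamma r\rfloor}$, for a small constant $\gamma$. Two points are separated with probability at most $\min\{1,q2^{\rho-\lfloor\gamma r\rfloor}\}=O(\rho/r)$. Thus $\beta=O(1)$, and Corollary~\ref{cor:points} follows from Theorem~\ref{thm:main} and Jensen's inequality. Front coding, which charges $j+2\log j+O(1)$ to rewrite the last $j$ bits, is rounded by zeroing the last $\lfloor\gamma r\rfloor$ bits.

\subsection{Retrieval Data Structures}

A minimal perfect hash function for $N$ labels of $O(w)$ bits can be stored in $O(N+\log w)$ bits and evaluated in $O(1)$ time \cite{HT}. Concatenating strings in the order of their hash values, and storing the boundaries in Elias--Fano form with constant-time access \cite{Nav}, gives the following.

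\begin{fact}\label{fact:ret}
Strings of total length $L$ with $N$ distinct labels can be stored in $L+O(N\log(2+L/N)+w)$ bits, so that the string of a given label is located in $O(1)$ time. The result for an absent label is arbitrary.
\end{fact}

The term $N\log(2+L/N)$ is both $O(N+L)$ and $O(N\log\log w+L/\log w)$. Whenever we store something ``under a label,'' we use one such structure, with a type tag in the label.

\section{Warm-Up: A Dictionary Using $O(\beta\Lambda)$ Bits}\label{sec:warm}

\begin{theorem}\label{thm:warm}
Every $\beta$-roundable code has a static dictionary with $O(\beta\Lambda)$ bits and $O(1)$ probes per query.
\end{theorem}

The idea is to store each key at the scale at which its neighborhood holds about one word of information. Below that scale a neighborhood can be read at once. Above it, there is enough information nearby to pay for one key written out in full.

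The next two subsections have parameters $\eta\le1/8$ and $M\ge w$. If $\Lambda<M$, we store the plain encoding in $\Lambda+O(\log\Lambda)$ bits and read all of it with $O(M/w)$ probes. So assume $\Lambda\ge M$.

\subsection{Scales, Blocks and Pieces}

Give $x_i$ the \emph{weight} $\ell(x_i,x_{i+1})$, and give $x_n$ the weight $w$. The total weight is $\Lambda$. Let $D_0$ be the power of two in $(\frac1{20}\log w,\frac1{10}\log w]$. For any $x\in X$, its \emph{scale} $D(x)$ is the least power of two $D\ge D_0$ such that $B(x,D)$ has weight at least $M$. Thus $D(x)<4w$, and there are $O(\log w)$ scales. Containment of balls gives
\begin{equation}\label{eq:smooth}
d(x,y)\le D(x)/4\quad\Longrightarrow\quad D(x)/2\le D(y)\le2D(x).
\end{equation}

Cut the ordering greedily into \emph{blocks}. A block starts at the first unassigned key $h$, called its \emph{head}. It has scale $D=D(h)$ and is the longest stretch from $h$ of length at most $\eta D$. Every block has weight more than $\eta D$, so
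\begin{equation}\label{eq:blocks}
\sum_{\text{blocks}}D\le\Lambda/\eta .
\end{equation}

The \emph{piece} $(D,z)$ consists of the keys $x$ that lie in blocks of scale $D$ and have $c_{D/16}(x)=z$. If a block $I$ of scale $D_I$ meets $p_I$ pieces, then at least $p_I-1$ of its steps are separated by $c_{D_I/16}$. Hence
\begin{equation}\label{eq:cuts}
\E\sum_I(p_I-1)D_I\le16\beta\Lambda .
\end{equation}

\begin{lemma}\label{lem:piece}
At most $M/(\eta D)$ blocks meet a piece of scale $D$, and they contain at most $M$ keys.
\end{lemma}

\begin{proof}
These blocks lie in $B(z,3D/16)$, and hence in $B(h,D/2)$, where $h$ is the head of one of them. If $D>D_0$, this ball has weight less than $M$ because $D(h)=D$. Each block weighs more than $\eta D$ and each key weighs at least $1$. If $D=D_0$, the ball has at most $2w^{1/5}$ keys by Fact~\ref{fact:code}.
\end{proof}

\paragraph{The scale table.}
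For each $z\in c_{D_0/4}(S)$, store $D(z)$ under the label $z$, in $O(\log\log w)$ bits. The expected number of entries is at most $1+4\beta\Lambda/D_0$. For $x\in S$, two applications of \eqref{eq:smooth} show that $D(c_{D_0/4}(x))$ is within a factor $4$ of the scale of the block of $x$. One lookup therefore leaves five \emph{candidate scales}.

\subsection{Landmarks and Records}

Scan $S$ in nondecreasing order of scale. Make $x$ a \emph{landmark} if $B(x,D(x))$ is disjoint from the corresponding balls of all earlier landmarks. There are at most $\Lambda/M$ landmarks. Every $x\in S$ has one within distance $2D(x)$, which we call the landmark of $x$.

Keys are stored in \emph{records}. A record belongs to a landmark $\lambda$ and has a \emph{base} $u\in X$. It begins with the offset of $u$ from $\lambda$, and goes on to describe some keys of $S$ starting from $u$. Each point will be the base of $O(\log w)$ records. Number the records of $\lambda$ in order of $d(\lambda,u)$, and store the $j$-th under the label $(\lambda,j)$, called its \emph{handle}. By Fact~\ref{fact:code}, if $v$ and $u$ are within distance $O(r)$ of $\lambda$, where $r\ge D_0$, then the handle takes $O(r)$ bits given $v$.

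An ordinary hash table \cite{FKS} stores the landmarks and their numbers of records in $O(w\Lambda/M)$ bits. With it we can test in $O(1)$ probes whether a handle is valid.

\emph{All our query algorithms accept $x$ only after finding it in a record with a valid handle.} There are therefore no false positives, whatever other lookups return. A search is abandoned if it meets malformed data or exceeds its time bound. It remains in each construction to show that members are found.

\subsection{Putting Everything Together}

Take $\eta=1/8$ and $M=w$. Each nonempty piece $(D,z)$ gets a record with base $z$. The record belongs to the landmark of the head of some block meeting the piece, so this landmark is within $3D$ of $z$. For each block meeting the piece, the record lists the offset of its head, its number of steps, and the steps. Under the label $(D,z)$ we store the handle, relative to $z$.

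\paragraph{Time efficiency.}
For each candidate scale $D$, a query $x$ looks up $(D,c_{D/16}(x))$ and reads the record. A block takes $O(D)$ bits, so by Lemma~\ref{lem:piece} the record takes $O(w)$ bits.

\paragraph{Space efficiency.}
Records and handles take $O(\sum_Ip_ID_I)$ bits, which is $O(\beta\Lambda)$ in expectation by \eqref{eq:blocks} and \eqref{eq:cuts}. The scale table, the landmarks and the overhead of Fact~\ref{fact:ret} fit within the same bound. This proves Theorem~\ref{thm:warm}.

\section{Proof of the Main Result}\label{sec:main}

Let $\beta=O(1)$. We may take $\eps=\Omega((\log w)^{-1/4})$ to be a power of two and aim for $(1+O(\eps))\Lambda+O(w)$ bits. Set
\[\eta=\eps,\qquad\theta=\eps^2,\qquad g=K=\eps^{-2},\qquad H=\eps^{-4},\qquad T=\eps^{-7},\qquad M=\eps^{-5}w.\]
Every scale has $D=\Omega(\log w)$. Therefore $\theta D\ge1$ and
\begin{equation}\label{eq:small}
\log(D/\eps)+\log\log w=O(\eps^3D).
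\end{equation}

\subsection{The Intuition}

The warm-up pays $\Theta(D)$ bits to say where each block starts, and this is as much as the block itself costs. There are two ways to avoid the payment. If many blocks pass close to one point, they can share the cost of naming that point. Otherwise, we let a block start where the previous block ended. A query can then no longer reach the block directly. However, such a block is almost uniquely identified by a fine rounding of any of its keys, so finding it is a function inversion problem. We confine the inversion to small regions, which keeps its pointers short.

\subsection{The Data Structure}

We use the scale table, landmarks, blocks and pieces of Section~\ref{sec:warm}.

\paragraph{Runs.}
We group consecutive blocks into \emph{runs}. Number the blocks, and choose the residue class modulo $K$ with the least sum of scales. Start a new run at the first block, at each block in this class, and at each block of scale $D$ for which the current run already has weight at least $KD$. A run has at most $K$ blocks. Writing $u$ for the first key of a run, \eqref{eq:blocks} gives
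\begin{equation}\label{eq:runs}
\sum_{\text{runs}}D(u)\le4w+\frac{\Lambda}{\eta K}+\frac{\Lambda}{K}=O(w+\eps\Lambda).
\end{equation}

The landmark $\lambda$ of a run is the landmark of $u$. If a block of scale $D$ lies in the run, its head is within $KD$ of $u$. It follows that $D(u)\le2(K+1)D$, so both $u$ and the block are within $O(KD)$ of $\lambda$.

Call the block \emph{bad} if one of its keys $x$ has $c_{HD}(x)\ne c_{HD}(\lambda)$. Runs and landmarks do not depend on the roundings. A union bound along the path from $\lambda$ to the head and through the block shows that it is bad with probability $O(K/H)=O(\eps^2)$. This event is independent of $c_{D/16}$.

\paragraph{Bundles.}
Fix a piece $(D,z)$. A point $z'$ \emph{touches} a block if the block has a key $x$ in this piece with $c_{\theta D}(x)=z'$. We collect some of the blocks meeting the piece into \emph{bundles}, each with a \emph{hub} that touches all its blocks.

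First, every bad block forms a bundle by itself. Then, as long as some point touches $g$ blocks that are not yet bundled in this piece, we bundle $g$ of them with that point as hub.

A piece with at least one bundle gets a record and a stored handle as in the warm-up. For each bundle, the record gives the offset of the hub from $z$. For each block in the bundle, it then gives the offset from the hub of a key within distance $\theta D$. It also gives the numbers of steps before and after this key, and these steps, coded backward and forward respectively.

\paragraph{Run records.}
Each run gets a record with base $u$. For each block it stores the scale, the number of steps, the steps, and the step to the next head in the run. There is one exception, marked by a flag: \emph{if a block meets only one piece and is bundled there, its steps are omitted.} The decoder knows the head $h$ and the scale $D$ of such a block. It finds the block in the record of the piece $(D,c_{D/16}(h))$ and continues from its last key.

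\paragraph{Tickets and zones.}
Suppose that $x$ lies in a block of scale $D$ that is not bundled in the piece of $x$. Then the block has a \emph{ticket} $(D,z,z')$, where $z=c_{D/16}(x)$ and $z'=c_{\theta D}(x)$. Fix one such $x$ as the \emph{witness} of the ticket. Fewer than $g$ blocks have a ticket with the same triple, so the tickets have distinct \emph{names} $(D,z,z',j)$ with $j<g$.

A block has at most one more ticket than it has steps separated by $c_{D/16}$ or $c_{\theta D}$. Hence
\begin{equation}\label{eq:tickets}
\E\sum_{\text{tickets}}D\le\Lambda/\eta+\beta(16+1/\theta)\Lambda=O(\Lambda/\eps^2).
\end{equation}

A block with a ticket is not bad. Thus all its keys, and the landmark of its run, have the same image $v$ under $c_{HD}$. We assign the ticket to the \emph{zone} $(D,v)$. The tickets of a zone have distinct witnesses in $B(v,HD)$, so their number $N$ satisfies $\log N=O(HD)$.

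Under the label $(D,v)$, store a minimal perfect hash function $\varphi$ from the names of these tickets to $\{1,\dots,N\}$. Sort the tickets by the handles of their runs, first by landmark and then by number. Define a permutation $\pi$ by letting $\pi(i)$ be the value of $\varphi$ on the name of the $i$-th ticket. On each cycle of $\pi$ of length $a\ge T$, mark $\lfloor a/T\rfloor$ elements so that consecutive marks are less than $2T$ apart. Under the label $(D,v,i)$, store:
\begin{enumerate}
\item the index $j$ in the name of ticket $i$, and the position of its witness in its run;
\item the handle of the run, relative to $v$, if $i=1$, if $T$ divides $i$, or if the landmark differs from that of ticket $i-1$; and otherwise only the increase $a\ge0$ in the record number, in $O(\log(2+a))$ bits;
\item a flag saying whether $i$ is marked and, if it is, the previous mark on its cycle.
\end{enumerate}

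\paragraph{Answering queries.}
To evaluate $\pi(i)$, we recover the handle from at most $T$ consecutive entries and decode the run. We then round the witness to obtain the name, and apply $\varphi$.

To compute $\pi^{-1}(i)$, follow $\pi$ from $i$. At the first marked element, jump back to the previous mark. Continue until reaching the element that $\pi$ maps to $i$. This takes $O(T)$ evaluations.

A query $x$ does the following for each candidate scale $D$, with $z=c_{D/16}(x)$ and $z'=c_{\theta D}(x)$. It searches the record of the piece $(D,z)$. Then, for each $j<g$, it computes $i=\pi^{-1}(\varphi(D,z,z',j))$ in the zone $(D,c_{HD}(x))$ and searches the run of ticket $i$.

Let $x\in S$ and let $D$ be the scale of its block. If the block is bundled in the piece of $x$, the first search finds $x$. Otherwise the block has a ticket $(D,z,z')$ in this zone, and one of the other searches finds $x$.

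\subsection{Performance Analysis}

\paragraph{Time efficiency.}
By Lemma~\ref{lem:piece}, a piece record has $O(M/\eta)=O(\eps^{-6}w)$ bits. A run record has $O(Kw)$ bits and refers to at most $K$ pieces. One evaluation of $\pi$ thus takes $O(\eps^{-8})$ probes, and a query takes $O(gT\eps^{-8})=O(\eps^{-17})$ probes.

\paragraph{Space efficiency.}
All bounds below are in expectation. By \eqref{eq:blocks} and \eqref{eq:cuts}, $\sum_Ip_ID_I=O(\Lambda/\eps)$.
\begin{itemize}
\item \textbf{Steps.} Every step is written at most once, except inside blocks with $p_I\ge2$. Such a block is written at most $p_I$ additional times, at a cost of at most $2(p_I-1)\eta D_I$. By \eqref{eq:cuts}, the total is $(1+O(\eps))\Lambda$.
\item \textbf{Per-block fields.} Offsets from hubs, counts, scales, flags and the rounding up of code lengths cost $O(\theta D+\log D)=O(\eps^2D)$ each time a block is listed. The total is $O(\eps\Lambda)$.
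\item \textbf{Bundles.} Each costs $O(D)$, which also pays for the base and the handle of its piece. Bundles of $g$ blocks cost $O(\Lambda/(\eps g))=O(\eps\Lambda)$. By independence, bad blocks cost $O(\eps^2)\sum_I\E[p_I]D_I=O(\eps\Lambda)$.
\item \textbf{Bases of runs.} These cost $O(w+\eps\Lambda)$ by \eqref{eq:runs}.
\item \textbf{Short ticket fields.} Item 1 and the flags cost $O(\eps^3D)$ per ticket by \eqref{eq:small}. The total is $O(\eps\Lambda)$ by \eqref{eq:tickets}.
\item \textbf{Long ticket fields.} A full handle or a previous mark costs $O(HD)$. Marks and multiples of $T$ make up an $O(1/T)$ fraction of each zone, and cost $O((H/T)\Lambda/\eps^2)=O(\eps\Lambda)$. A landmark appears in at most one zone per scale. So the first tickets of landmarks cost $\sum_DO(HD)=O(Hw)$ per landmark, and $O(Hw\Lambda/M)=O(\eps\Lambda)$ in total.
\item \textbf{Increases.} We have $\log(2+a)=O(\log\log w+a/\log w)$. The first term is charged like item 1. For a fixed landmark and scale, the increases sum to at most the number of records of that landmark. The second term therefore sums to $O(1)$ per record, which is $O(\Lambda/(\eps\log w))=O(\eps\Lambda)$.
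\item \textbf{The rest.} The functions $\varphi$ cost $O(1)$ per ticket and $O(\log w)$ per zone, and there are $O(\Lambda\log w/M)$ zones. These, the scale table and the landmark table all cost $O(\eps\Lambda)$. There are $O(\Lambda/(\eps^2\log w))$ labels, so the overhead of Fact~\ref{fact:ret} is $O(\eps\Lambda+w)$.
\end{itemize}
This proves the static version of Theorem~\ref{thm:main}.

\subsection{Supporting Updates}

Adding a key to the end of an ordering, or removing a key from it, increases its length by at most $2w$. Hence an update changes $\gap_\ell(S)$ by at most $2w$ in either direction.

Let $\Lambda_0$ be the value at the last rebuild. Keep the next $\lceil\eps\Lambda_0/w\rceil$ updates in a dynamic perfect hash table \cite{DKM}, which queries consult first. It takes $O(\eps\Lambda_0+w)$ bits, with $O(1)$ worst-case lookups and $O(1)$ expected amortized updates. When it is full, read the entire memory and overwrite it with a new static dictionary. This takes $O(\Lambda_0/w)$ probes, or $O(1/\eps)$ per update. At all times $\Lambda_0\le(1+O(\eps))\gap_\ell(S)+O(w)$, which completes the proof of Theorem~\ref{thm:main}.

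\section{Codes with Large $\beta$}\label{sec:general}

We prove Theorem~\ref{thm:general}. Take $\eta=1/8$ and $M=w$. Make each block a record whose base is its head, and store its handle under the head. This costs $O(\Lambda)$ bits. It remains to lead a key $x\in S$ to the head of its block.

Let $f$ be an integer. In a block of scale $D$, let $a(x)$ be the length of the stretch from the head to $x$. For $0\le j\le t$ put $R_j=Df^{j-t}$, and partition the block into \emph{level-$j$ groups} according to $\lfloor a(x)/R_j\rfloor$. The partitions are nested, level $j$ has at most $f^{t-j}$ groups, and level $t$ is the whole block. The first key of a group is its \emph{leader}.

\paragraph{Part (a).}
Let $f=\lceil\beta^{1/t}\rceil$. For $j<t$ and each level-$j$ leader $y$, store under $(j,y)$ the offset of its level-$(j+1)$ leader, in $O(R_{j+1}+1)$ bits. Each level costs $O(f\Lambda)$ by \eqref{eq:blocks}. From a level-$0$ leader, $t$ lookups reach the head.

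To reach the level-$0$ leader, number the level-$0$ groups meeting each piece $(D,z)$. There are at most $w$ by Lemma~\ref{lem:piece}. Under $(D,z,i)$, store the steps of the $i$-th group in reverse, each coded separately in $\lceil\ell\rceil$ bits. The first copies of all groups cost $O(\Lambda)$. Each further copy costs at most $2R_0\le2D/\beta$ and is charged to a step separated by $c_{D/16}$. As in \eqref{eq:cuts}, these copies cost $O(\Lambda)$ in expectation.

Finally, under each key $x$ store $O(\log w)$ bits: $D$, $i$, the position in this string of the step back from $x$, and the number of steps to the leader. With these, $x$ decodes its leader in $O(1)$ probes.

\paragraph{Part (b).}
Let $f=\lceil(4w)^{1/t}\rceil$, so that every level-$0$ group is a single key. Under $(j,y)$, store whether $y$ also leads its level-$(j+1)$ group and, if not, the offset of the previous level-$j$ leader. Each level costs $O(\Lambda)$ bits and at most $f$ lookups. \qed

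\section{A Word RAM Dictionary for $k$-mers}\label{sec:kmer}

We prove Corollary~\ref{cor:kmer}. Let $b=\log\sigma$, so that $w=kb$, and write $x[i,j)$ for a substring. Call $y$ a \emph{shift} of $x$ if $y[0,k-1)=x[1,k)$. Set $\ell(x,y)=b+\eps$ for shifts, and $\ell(x,y)=w-\log(1-2^{-\eps})$ otherwise. Both Kraft inequalities hold. Listing the $k$-mers string by string gives $\Lambda\le(1+\eps)Lb$.

Let $\dist$ be the distance in the undirected graph of shifts. Since $\dist\le k$, we have $b\cdot\dist\le d\le2b\cdot\dist$.

\subsection{Rounding in Constant Time}

\begin{lemma}\label{lem:kround}
Let $\kappa\le1/20$ be a small constant depending on $\delta$, and let $1\le r\le\kappa k$ be an integer. There is a random map $c$ with $\dist(x,c(x))\le7r$ that separates $x$ from any given shift of $x$ with probability $O(1/r)$. It can be evaluated in $O(1)$ time with a table of $U^{\delta/2}$ bits.
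\end{lemma}

\begin{proof}
Choose independently and uniformly the integers $a\in\lfloor k/2\rfloor+[0,r)$, $\mu\in[r,2r)$ and $o\in[0,r)$, and a total order on strings of length $4r$. Call $x[a+r,a+4r)$ the \emph{center} of $x$. We try to define an \emph{anchor} $\alpha(x)$.
\begin{enumerate}
\item Suppose the center has no period at most $r$. Then the strings $x[i,i+4r)$ for $a\le i\le a+r$ are distinct, since two equal ones would give it such a period. Let $\alpha(x)$ be the start of the least of them.
\item Otherwise let $p\le r$ be its least period, and extend it to a maximal substring $x[s,e)$ with period $p$. If $e\le k-\mu$, let $\alpha(x)=e$. Failing that, if $s\ge\mu$, let $\alpha(x)=s$. Otherwise there is no anchor.
\end{enumerate}
If there is an anchor, let $i=(\alpha(x)+o)\bmod r$, and let $c(x)$ be $x[i,i+k-r)$ followed by $r$ zeros. This is within distance $2r$ of $x$. If there is none, let $c(x)$ be the lexicographically least $k$-mer in the infinite periodic extension of the center. At most $6r$ moves repair the two ends of $x$, and at most $p$ more reach $c(x)$.

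Let $y$ be a shift of $x$. Their centers are consecutive windows of the string of length $k+1$ that they span. Over all $a$, these windows have $r+1$ consecutive starting positions, so any two overlap in at least $2r$ characters. If two of them have periods at most $r$, the Fine--Wilf lemma shows that their least periods agree and extend to their union. Thus the periodic windows form an interval, and $x$ and $y$ fall in different cases for at most two values of $a$.

If both are in case 1, then $\alpha(y)=\alpha(x)-1$ unless the least string of $x$ is its first or the least string of $y$ is its last. This has probability at most $2/(r+1)$. If both are in case 2, they see the same periodic stretch, and their tests disagree for at most two values of $\mu$. When the tests agree, either $\alpha(y)=\alpha(x)-1$, or neither has an anchor and $c(x)=c(y)$. Finally, $\alpha(y)=\alpha(x)-1$ implies $c(x)=c(y)$ unless $i=0$, which has probability $1/r$.

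A table indexed by $x[a,a+5r)$ gives the anchor in case 1, and gives $p$ and the least periodic $k$-mer in case 2. We find $s$ and $e$ by taking the exclusive or of $x$ with itself displaced by $p$ characters, and locating the nonzero bits nearest the center.
\end{proof}

For a radius $R<2w$, use the lemma with $r=\min\{\lfloor R/(14b)\rfloor,\lfloor\kappa k\rfloor\}$, or use the identity if this is $0$. For $R\ge2w$, use a constant map. This shows that the code is $O(1)$-roundable. We store the chosen tables in place of the header of Section~\ref{sec:round}.

\subsection{Searching Records in Constant Time}

If $\dist(x,y)\le j$, then $y$ arises from $x$ by deleting and adding at most $j$ characters at each end. We use this description as the offset. It has $O(1+jb)$ bits and is decoded in $O(1)$ time.

A block has length less than $w$, so all its steps are shifts. It is therefore a string, and we write its steps as raw characters. A step between blocks is a flag followed by a character or a full key.

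The only operation of Section~\ref{sec:main} that is not now immediate is finding the block of a record that contains a given key $x$. If $k=O(1)$ there are $O(1)$ keys in a record, so assume that $k$ is large.

All occurrences of one $O(w)$-bit string in another can be found in $O(1)$ time. Cut both into $O(1)$ short chunks, look up for each pair of chunks the mask of alignments at which they agree, and intersect the shifted masks. This handles runs, which have $O(1)$ blocks. It also handles pieces of scale $D\ge\gamma w$ for any constant $\gamma>0$, by Lemma~\ref{lem:piece}.

Now consider a piece $(D,z)$ with $D<\gamma w$. There is an $m=O(D/b)$ such that every block in its record has the form $v\,z[m,k-m)\,v'$, and every key in the block contains this middle part. The strings $v$ and $v'$ are determined by the description of the block, the offset of its hub, and the $2m$ outer characters of $z$.

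Whether $x$ occurs in the block thus depends on $x$ only through $O(D)$ bits. These are its first and last $2m$ characters, and the mask of occurrences of $z[m,k-m)$ in $x$, which we compute once. Build a table indexed by these bits, the outer characters of $z$, the $O(D)$-bit state of the parser, and the next $\delta w/4$ bits of the record. For small $\gamma$, each lookup tests and consumes $\Omega(w)$ bits of block descriptions. The record has $O(w)$ bits, so it is searched in $O(1)$ time. All tables together take $O(U^\delta)$ bits. \qed

\section{Lower Bound}\label{sec:lb}

\subsection{A Reformulation in Terms of Random Walks}

The hard sets are unions of random walks that rarely return to their starting point.

\begin{lemma}\label{lem:outer}
Let $P$ be a symmetric stochastic matrix on $X$. Suppose $P^{2m}(x,x)\le2^{-V}$ for all $x$, where $V\ge m$ and $V=\Omega(w)$. Let $S$ be the union of $N=\lceil U2^{-V/4}\rceil$ independent walks, each with $m$ positions and a uniform start. Suppose a dictionary always stores $S$ in at most $sNV$ bits, always answers correctly, and makes at most $\tau$ expected probes per query, where $s\ge2$ and $\tau\ge1$. Then $m\le(s\tau)^{O(\tau)}$.
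\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Take $Q$ vectors in $X=\mathbb F_2^w$, any $2m$ of which are linearly independent. Let $\ell(x,y)$ be $\log(2Q)$ times the least number of these vectors that sum to $x+y$, capped at $2w$. The Kraft sum is at most $\sum_{j\ge1}2^{-j}/j!+2^{-w}<1$. The function $\ell$ is a metric, and the identity and constant maps show that it is $(2w/\log(2Q))$-roundable.

Let $P$ add a uniformly random one of the $Q$ vectors. A walk returns after $2m$ steps only if its steps can be matched in equal pairs, so $P^{2m}(x,x)\le(2m/Q)^m$. Listing the walks one after another and skipping repeated keys gives $\gap_\ell(S)=O(N(w+m\log Q))$.

For (a), let $m=\lfloor\beta/4\rfloor$, $b=\lfloor w/m\rfloor$ and $Q=2^b-1$. Use the vectors $(\xi,\xi^3,\dots,\xi^{2m-1})$ for $\xi\in\mathbb F_{2^b}\setminus\{0\}$, padded with zeros. These are the parity-check columns of a BCH code, and any $2m$ of them are independent \cite{MS}. The resulting difference code is $\beta$-roundable. Since $b\ge3\log w$, we have $2m/Q\le2^{-b/2}$, and we may take $V=bm/2\ge w/4$. Then $\gap_\ell(S)=O(NV)$, and the lemma gives $m\le(st)^{O(t)}$.

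For (b), use the $w$ unit vectors and $m=V=\lfloor w/4\rfloor$. Then $\gap_\ell(S)=O(NV\log w)$, and the lemma gives $m\le(st\log w)^{O(t)}$.

In both cases, either $t\ge\log m$ or the stated bound follows by taking logarithms.
\end{proof}

The hypothesis of the lemma forces $V\le w$, so $N\ge U^{3/4}$. The lower bound therefore survives an additive $U^{3/4}$ bits of space.

\subsection{Outer Lemma}

We prove Lemma~\ref{lem:outer}. We reveal a small random sample of the memory, which says little about any one walk. If the queries along a walk keep probing different cells, one of them is answered within the sample. If instead they often probe the same cells, the sample predicts these coincidences. In either case the sample says too much about the walk.

\paragraph{Notations and definitions.}
We may assume that $s$ is an integer and that $s,\tau\le w$, since $m\le w$. Set
\[t=\lceil100\tau\rceil,\qquad p=\frac1{6400\,t^2s},\qquad K=\frac{2t^2}{p}.\]
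We assume $m\ge K^{t+1}$ and derive a contradiction.

Let $W=(W_1,\dots,W_m)$ be a uniformly chosen one of the $N$ walks. Fix the coins of the dictionary so that a uniform position of $W$ takes at most $\tau$ probes on average. Make every query reject if it has not finished after $t$ probes, and pad it to exactly $t$ probes. The resulting algorithm accepts only keys of $S$. By Markov's inequality, it accepts a uniform position of $W$ with probability at least $0.99$.

A cell is \emph{heavy for round $r$} if more than $2^{V/2}$ of the $U$ possible queries make their $r$-th probe to it. Let $C=(C_1,\dots,C_t)$ be independent sets of cells, each containing every cell independently with probability $p$. A query \emph{survives $r$ rounds} if, for all $r'\le r$, its $r'$-th probe is to a cell that lies in $C_{r'}$ or is heavy for round $r'$.

Let $Z$ consist of the contents of the sampled cells, together with the addresses and contents of the heavy cells of each round. Put $Y=(C,Z)$. For every query, $Y$ determines how many rounds it survives, and its next probe or its answer.

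Each round has at most $U2^{-V/2}$ heavy cells, so
\[\mathrm H(Z\mid C)\le tp\cdot sNV+O(twU2^{-V/2})\le2tpsNV.\]
The walks are independent of each other and of $C$. Superadditivity of mutual information then gives $\mathrm I(W;Y)\le2tpsV=V/(3200t)$. Let $W'$ be a fresh walk, independent of $Y$. By the Donsker--Varadhan inequality, every function $F$ satisfies
\begin{equation}\label{eq:dv}
\E F(W,Y)\le\frac{V}{3200t}+\log\E\,2^{F(W',Y)}.
\end{equation}

\paragraph{Few walks are recognized.}
Say that a walk is \emph{recognized} if one of its keys survives $t$ rounds and is accepted. Given $Y$, the keys that survive and are accepted form a fixed set of size at most $Nm$. So $W'$ is recognized with probability at most $m^2N/U\le2^{-V/8}$. Apply \eqref{eq:dv} with $F$ equal to $V/8$ times the indicator of being recognized. This gives
\begin{equation}\label{eq:few}
\Pr[W\text{ is recognized}]\le\frac1{400t}+\frac8V<0.01.
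\end{equation}

\paragraph{Most walks are recognized.}
For $0\le r<t$, an \emph{$r$-collision} is a pair of positions $i<j$ with $j-i\ge K$ such that $W_i$ and $W_j$ survive $r$ rounds and next probe the same cell, which is not heavy for round $r+1$. The positions strictly between $i$ and $j$ are \emph{$r$-covered}. The following lemma is proved in Section~\ref{sec:inner}.

\begin{lemma}\label{lem:inner}
For every $r$, the expected fraction of $r$-covered positions of $W$ is at most $1/(100t)$.
\end{lemma}

Keep the longest prefix of positions whose number is a multiple of $K^{t+1}$. It has at least $m/2$ positions. For $0\le r\le t$, cut it into \emph{level-$r$ intervals} of $K^{r+1}$ positions. Such an interval is \emph{alive} if it has a key that is accepted and survives $r$ rounds. Let $\delta_r$ be the expected fraction of level-$r$ intervals that are not alive. Then $\delta_0\le0.02$.

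Call a level-$r$ interval \emph{good} if it is alive and not entirely $r$-covered. The expected fraction that are not good is at most $\delta_r+0.02/t$.

Condition on the input, on $W$ and on $C_1,\dots,C_r$. Consider a level-$(r+1)$ interval with at least $K/t$ good children. In each good child, pick an accepted key that survives $r$ rounds. If one of these keys next probes a cell that is heavy for round $r+1$, the parent is alive. Otherwise no three of them next probe the same cell, since the outer two would form a collision covering the child of the middle one. They therefore probe at least $K/(2t)$ distinct cells. The parent is alive unless $C_{r+1}$ misses all of these, which has probability at most $e^{-pK/(2t)}=e^{-t}$.

In every other parent, more than a $1-1/t$ fraction of the children are not good. Hence
\[\delta_{r+1}\le\frac{\delta_r+0.02/t}{1-1/t}+e^{-t}.\]
Since $t\ge100$, it follows that $\delta_t\le3(0.02+0.02+te^{-t})\le0.15$. Thus $W$ is recognized with probability at least $0.85$, contradicting \eqref{eq:few}. We conclude that $m<K^{t+1}=(s\tau)^{O(\tau)}$. \qed

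\subsection{Inner Lemma}\label{sec:inner}

\begin{proof}[Proof of Lemma~\ref{lem:inner}]
Fix $r$ and a value of $Y$. For each cell that is not heavy for round $r+1$, consider the queries that survive $r$ rounds and probe it next. These \emph{fibers} are disjoint, and each has size at most $2^{V/2}$.

For $1\le j\le m$, let $\Pi_j(x,y)=P^j(x,y)$ if $x$ and $y$ lie in a common fiber, and let $\Pi_j(x,y)=0$ otherwise. This matrix is symmetric, nonnegative and block diagonal. Put $q=\lceil m/j\rceil\le2m/j$. Since $P$ is symmetric and stochastic, $P^{2i}(x,x)$ is nonincreasing in $i$. The block $\Pi$ of a fiber $A$ therefore has spectral norm satisfying
\[\|\Pi\|^{2q}\le\operatorname{tr}\Pi^{2q}\le\sum_{x\in A}P^{2qj}(x,x)\le2^{-V/2}.\]
Thus $\|\Pi_j\|\le2^{-Vj/(8m)}$.

A \emph{system} is a sequence of positions $i_1<j_1\le i_2<j_2\le\cdots$ with all $j_h-i_h\ge K$, possibly empty. Its \emph{span} is $\sum_h(j_h-i_h)$. Let $u$ be the vector with all entries $U^{-1/2}$. The probability that every pair of a given system is an $r$-collision of $W'$ is
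\[u^{\mathsf T}\,\Pi_{j_1-i_1}P^{i_2-j_1}\Pi_{j_2-i_2}\cdots u\ \le\ 2^{-V\cdot\mathrm{span}/(8m)}.\]
A system is determined by its two sets of endpoints, each of size at most $m/K$. So there are at most $(eK)^{2m/K}$ systems.

View the collisions of a walk as open intervals, and take a minimal subfamily with the same union. Ordered from left to right, its odd members form a system, and so do its even members. One of the two has span at least half the number of covered positions.

Let $F$ be $V/16$ times the fraction of covered positions. Then $2^F$ is at most the sum of $2^{V\cdot\mathrm{span}/(8m)}$ over all systems that consist of collisions. Hence $\E\,2^{F(W',Y)}\le(eK)^{2m/K}$. By \eqref{eq:dv} and $m\le V$, the expected fraction of covered positions of $W$ is at most
\[\frac1{200t}+\frac{32\log(eK)}{K}\le\frac1{100t},\]
because $K=12800\,t^4s$.
\end{proof}

\begin{thebibliography}{99}\small
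\bibitem{ABP} J. Alanko, E. Biagi, S. Puglisi. Finimizers: variable-length bounded-frequency minimizers for $k$-mer sets. \emph{IEEE Trans. Comput. Biol. Bioinform.}, 2025.
\bibitem{Bar} Y. Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. FOCS 1996.
\bibitem{BB} D. Blandford, G. Blelloch. Compact representations of ordered sets. SODA 2004.
\bibitem{BHKLZ} G. Blelloch, Y. Hu, W. Kuszmaul, J. Liang, R. Zhou. Optimal time-space tradeoff for dynamic difference-encoded dictionaries. arXiv:2608.06077, 2026.
\bibitem{BK} A. Bookstein, S. Klein. Compression of correlated bit-vectors. \emph{Information Systems}, 1991.
\bibitem{BOSS} A. Bowe, T. Onodera, K. Sadakane, T. Shibuya. Succinct de Bruijn graphs. WABI 2012.
\bibitem{CDG} T.-H. H. Chan, M. Dinitz, A. Gupta. Spanners with slack. ESA 2006.
\bibitem{CLP} T. Chan, K. G. Larsen, M. P\u{a}tra\c{s}cu. Orthogonal range searching on the RAM, revisited. SoCG 2011.
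\bibitem{CHM} R. Chikhi, J. Holub, P. Medvedev. Data structures to represent a set of $k$-long DNA sequences. \emph{ACM Comput. Surv.}, 2021.
\bibitem{CK} H. Corrigan-Gibbs, D. Kogan. The function-inversion problem: barriers and opportunities. TCC 2019.
\bibitem{DKM} M. Dietzfelbinger, A. Karlin, K. Mehlhorn, F. Meyer auf der Heide, H. Rohnert, R. Tarjan. Dynamic perfect hashing: upper and lower bounds. \emph{SIAM J. Comput.}, 1994.
\bibitem{FKS} M. Fredman, J. Koml\'os, E. Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM}, 1984.
\bibitem{GL} A. Gr{\o}nlund, K. G. Larsen. Towards tight lower bounds for range reporting on the RAM. ICALP 2016.
\bibitem{GV} R. Grossi, J. Vitter. Compressed suffix arrays and suffix trees with applications to text indexing and string matching. \emph{SIAM J. Comput.}, 2005.
\bibitem{GHSV} A. Gupta, W.-K. Hon, R. Shah, J. Vitter. Compressed data structures: dictionaries and data-aware measures. \emph{Theoret. Comput. Sci.}, 2007.
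\bibitem{HT} T. Hagerup, T. Tholey. Efficient minimal perfect hashing in nearly minimal space. STACS 2001.
\bibitem{Hel} M. Hellman. A cryptanalytic time-memory trade-off. \emph{IEEE Trans. Inform. Theory}, 1980.
\bibitem{KKsync} D. Kempa, T. Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. STOC 2019.
\bibitem{KKlb} D. Kempa, T. Kociumaka. Cell-probe lower bounds and complexity-preserving reductions for suffix array queries. arXiv:2608.19172, 2026.
\bibitem{KKisa} D. Kempa, T. Kociumaka. Constant-time inverse suffix array queries in compact space and sublinear-time construction of suffix array indexes. arXiv:2608.19123, 2026.
\bibitem{LN} J. Lee, A. Naor. Extending Lipschitz functions via random metric partitions. \emph{Invent. Math.}, 2005.
\bibitem{MS} F. MacWilliams, N. Sloane. \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.
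\bibitem{MRRR} J. I. Munro, R. Raman, V. Raman, S. S. Rao. Succinct representations of permutations and functions. \emph{Theoret. Comput. Sci.}, 2012.
\bibitem{Nav} G. Navarro. \emph{Compact Data Structures}. Cambridge University Press, 2016.
\bibitem{PTW} R. Panigrahy, K. Talwar, U. Wieder. Lower bounds on near neighbor search via metric expansion. FOCS 2010.
\bibitem{Pib} G. E. Pibiri. Sparse and skew hashing of $k$-mers. \emph{Bioinformatics}, 2022.
\bibitem{Rao} S. S. Rao. Time-space trade-offs for compressed suffix arrays. \emph{Inform. Process. Lett.}, 2002.
\bibitem{RHHMY} M. Roberts, W. Hayes, B. Hunt, S. Mount, J. Yorke. Reducing storage requirements for biological sequence comparison. \emph{Bioinformatics}, 2004.
\end{thebibliography}
\end{document}
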